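# Matching sparse random geometric graphs and Gaussian point clouds at the information threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two random geometric graphs are generated from $\rho$-correlated latent vectors in $\mathbb R^d$, and the labels of one are permuted. We recover the permutation in polynomial time at every fixed $\rho\in(0,1)$, for general kernels, for average degree as small as $d\cdot\mathrm{polylog}(n)$, and for $d$ as small as a constant times $\log n$. For threshold graphs of density $n^{-1+o(1)}$, the algorithm attains the sharp information threshold for almost exact recovery. For Gaussian Procrustes matching, it attains the sharp thresholds for both almost exact and exact recovery. When $d=n^{o(1)}$, it runs in time $n^{2+o(1)}$ for every fixed $\rho$ and also tolerates slowly vanishing correlation.

## 1. Introduction

### 1.1 Models

Let $\mu$ be the uniform law on the sphere of radius $\sqrt d$ in $\mathbb R^d$. Let $\pi$ be an unknown permutation of $[n]$. All model parameters are known.

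**Graph model.** The pairs $(x_i,y_i)$ are independent, $x_i\sim\mu$, and $y_i$ is uniform on the sphere subject to $\langle x_i,y_i\rangle=\rho d$. Let $\kappa:[-1,1]\to[0,1]$ be a kernel, which may depend on $n$. Given the latent vectors, the edges of each graph are independent, with
$$A_{ij}\sim\mathrm{Ber}\big(\kappa(\langle x_i,x_j\rangle/d)\big),\qquad B_{\pi(i)\pi(j)}\sim\mathrm{Ber}\big(\kappa(\langle y_i,y_j\rangle/d)\big).$$
We observe $A$ and $B$. The kernel $\kappa(t)=\mathbf 1\{t\ge\tau\}$ gives *threshold graphs*, the model of [HJLL].

The kernel acts on spherical harmonics of degree $\ell$ as a scalar $\lambda_\ell$. Write $p=\lambda_0$ for the edge density, $\lambda=\lambda_1$, and $\mathsf{snr}=n\lambda^2/p$. We assume, for a fixed $\theta\in[1/2,1)$, that
$$\lambda>0,\qquad \sup_{\ell\ge2}|\lambda_\ell|\le\theta\lambda,\qquad \lambda_2\ge-\lambda/4. \tag{K}$$

**Procrustes model.** The pairs $(g_i,h_i)$ are independent and jointly Gaussian, with standard marginals and $\mathbb E g_ih_i^\top=\rho I$. We observe $g_i$ under label $i$ and $Q_*^\top h_i$ under label $\pi(i)$, for an unknown $Q_*\in O(d)$. Here we set $\mathsf{snr}=n/d$.

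*Exact recovery* means finding $\pi$. *Almost exact recovery* allows $o(n)$ errors. Put
$$\mathcal I=\frac d2\log\frac1{1-\rho^2}.$$

### 1.2 Previous results

Huang, Jiao, Li and Li [HJLL] achieve exact recovery for threshold graphs at every fixed $\rho>0$. They require $p$ bounded away from $0$ and $1$, and $d\ge(\log n)^L$ for a large $L$ depending on $\rho$. Their algorithm guesses $K$ seed pairs and takes time $n^{K+2+o(1)}$, where $K>\rho^{-8}$ when $d\le n/\mathrm{polylog}(n)$. They ask for general kernels and smaller dimensions, and call the sparse case, ultimately $p=n^{-1+o(1)}$, "a particularly important goal".

For the Procrustes model with $Q_*$ *known*, the thresholds are $\mathcal I=\log n$ for almost exact recovery and $\mathcal I=2\log n$ for exact recovery [DCK, WWXY]. For unknown $Q_*$:

- Wang, Wu, Xu and Yolou [WWXY] determined the information thresholds when $d=o(\log n)$, where recovery requires $\rho\to1$.
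- The efficient algorithms of [GL, EGMM] require $\rho\to1$.
- Niu, Schramm and Xu [NSX] give a polynomial-time algorithm when $d\ge(\log n)^C$ and $\rho^4$ exceeds Otter's constant $0.338\ldots$. They also bound the information threshold up to constant factors, using an inefficient estimator.

### 1.3 Results

We write "whp" for "with probability $1-o(1)$". Running times count real arithmetic operations.

**Theorem 1.** Fix $\varepsilon\in(0,1]$ and $\bar\rho<1$. In either model, put $\omega=\min(d,\mathsf{snr})$ and assume
$$d\to\infty,\qquad \mathsf{snr}\ge\log^{20}n,\qquad(\log\omega)^{-1/13}\le\rho\le\bar\rho. \tag{1}$$
A randomized algorithm with running time $n^{2+o(1)}d^2+d^{O(\rho^{-12})}$ achieves the following whp.

(a) Almost exact recovery, if $\mathcal I\ge(1+\varepsilon)\log n$.

(b) Exact recovery, if $\mathcal I\ge(2+\varepsilon)\log n$.

(c) In the Procrustes model, an estimate $\hat P$ with $\|\hat P-Q_*\|_F^2=o(d)$, with no condition on $\mathcal I$.

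**Theorem 2.** Consider threshold graphs with $p$ bounded away from $1$.

(a) If $d\le np/\log^{21}n$ and $\rho$ is in the range given in (1), then conclusions (a) and (b) of Theorem 1 hold.

(b) Fix $\rho\in(0,1)$, let $\pi$ be uniform, and suppose $d\to\infty$ and $1\le np=n^{o(1)}$. If $\mathcal I\le(1-\varepsilon)\log n$, then no estimator achieves almost exact recovery whp.

To our knowledge, all of the following consequences are new.

1. **Sparse graphs.** If $\log^{23}n\le np=n^{o(1)}$, almost exact recovery passes from impossible to solvable in time $n^{2+o(1)}$ at
$$d=\frac{2\log n}{\log(1/(1-\rho^2))}.$$
2. **An unknown rotation does not move the thresholds.** For fixed $\rho\in(0,1)$ and $d\le n/\log^{20}n$, Procrustes matching is solved in polynomial time down to both thresholds for known $Q_*$. The matching converses are in [WWXY] and [DCK, Theorem 2].
3. **A fixed exponent, and vanishing correlation.** For $d=n^{o(1)}$ and fixed $\rho$, the time is $n^{2+o(1)}$. The same holds, for example, when $d=\lceil e^{\sqrt{\log n}}\rceil$, $np\ge d^3$ and $\rho=(\log n)^{-1/26}$.
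4. **General kernels.** For example, take any positive multiple of a fixed $C^2$ kernel with $\kappa(0),\kappa'(0)>0$. Taylor expansion and Parseval give $\lambda\asymp p/d$ and $\sup_{\ell\ge2}|\lambda_\ell|=O(p/d^2)$. So (K) holds and $\mathsf{snr}\asymp np/d^2$.

The condition $d\le np/\log^{21}n$ is, up to logarithms, necessary for recovering the geometry of one graph [MZ]. We do not prove that it is necessary for matching. For *exact* recovery in sparse graphs, we locate the threshold only within a factor of two. Constants are not optimized.

### 1.4 Method

In a sparse threshold graph, an edge of $A$ is rarely an edge of $B$, so we do not compare edges. We compare the third empirical moments of the two latent clouds. These tensors do not depend on the labels, and their fluctuations are correlated up to the unknown rotation.

Contracting the tensors along many small cubic graphs gives a weak estimate of the rotation. Inserting it into one tensor slot leaves a bilinear problem over $O(d)\times O(d)$, which the noncommutative Grothendieck algorithm approximates. This reveals the rotation (§3–4). For graphs, we must also estimate the third moment more accurately than its own $n^{-1/2}$ fluctuations (§5).

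Amplifying weak correlation with a large family of templates is an idea from graph matching [BCLSS, MWXY, HJLL]. Embeddings and cubic harmonic corrections appear in [HJLL], and tensor network invariants are developed for inference in [KMW]. We also use color coding [AYZ]. Fixing one slot is analogous to exhaustive sampling for dense optimization [AKK].

## 2. Tools

In the analysis we take $\pi=\mathrm{id}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. A *contraction* is a matrix of norm at most one. Constants $C,c$ may depend on $\theta,\bar\rho,\varepsilon$; those in §2–3 are absolute.

For a 3-tensor $S$, let $S[u]$ be the matrix obtained by contracting its first slot with $u$. Let $J_a(w)$ be the tensor with $w$ in slot $a$ and the identity in the other two slots. Put
$$J=J_1+J_2+J_3,\qquad H(w)=w^{\otimes3}-J(w).$$
Thus $H$ is the third Hermite tensor.

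In the graph model, $d\lambda^2\le\mathbb E\kappa^2\le p$ by Parseval. So $n/d\ge\mathsf{snr}$ in both models.

We use four standard facts.

**(F1)** Let $X$ have rows $x_i$, and let $X_E$ be its restriction to the rows in $E$. Whp $\|X\|\le2\sqrt n$, and $\|X_E\|^2\le C_1(d+|E|\log(en/|E|))$ for all $E$. For fixed $R\subseteq[n]$, whp $\|\sum_{i\in R}(x_iy_i^\top-\rho I)\|\le C\sqrt{nd}$. The same holds for $(g_i,h_i)$. These follow from sub-Gaussian covariance estimation [V, §4.6] and a union bound.

**(F2)** For i.i.d. vectors $z_1,\dots,z_N$ in a Hilbert space, with second moment $\Sigma$,
$$\mathbb E\Big\|\frac1N\sum z_i\otimes z_i-\Sigma\Big\|\le C\big(\sqrt{b\|\Sigma\|}+b\big),\qquad b=\frac{\log 2N}{N}\,\mathbb E\max_i|z_i|^2 .$$
This is symmetrization followed by Rudelson's inequality [R] in the span of the $z_i$.

**(F3)** Given a real bilinear form on pairs of $d\times d$ matrices, one can find in time $\mathrm{poly}(d)$ two orthogonal matrices attaining an absolute constant fraction of its maximum over $O(d)\times O(d)$ [NRV].

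**(F4)** Let $z$ be Gaussian with covariance at most $2I$, and let $\phi$ be $b$-Lipschitz on a set $\mathcal G$. Then for some number $c_\phi$,
$$\mathbb P(z\in\mathcal G,\ |\phi(z)-c_\phi|>bt)\le2e^{-t^2/4}.$$
This is Gaussian concentration applied to a Lipschitz extension of $\phi$.

### A norm for random tensors

Call a random vector $z\in\mathbb R^d$ *tame* if $\|\langle z,u\rangle\|_{L^q}\le\sqrt q\,|u|$ for all $u$ and all $q\ge2$. Standard Gaussians, vectors with law $\mu$, and mixtures of tame vectors are tame.

For a random 3-tensor $W$, let $\|W\|_\star$ be the infimum of those $\delta$ for which some tame $z_1,z_2,z_3$, with arbitrary joint law, satisfy
$$\mathbb E\langle W,S\rangle^2\le\delta^2\,\mathbb E\langle z_1\otimes z_2\otimes z_3,S\rangle^2\quad\text{for every deterministic }S.$$

**Lemma 3.**

(i) The triangle inequality holds for $\|\cdot\|_\star$. For martingale differences, $\|\sum W_j\|_\star^2\le\sum\|W_j\|_\star^2$. Taking or subtracting a conditional expectation does not increase the norm. Applying a deterministic matrix $D$ to one slot multiplies it by at most $\|D\|$.

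(ii) $\|W\|_\star^2\le\mathbb E\|W\|_F^2\le Cd^3\|W\|_\star^2$, and $\mathbb E\|W[u]\|_F^2\le Cd^2|u|^2\|W\|_\star^2$.

(iii) Let $(v_1,v_2,v_3)$ be $\mathcal H$-measurable, with law invariant under simultaneous rotation. Suppose that $w_1,w_2,w_3$ are independent given $\mathcal H$, and
$$\mathbb E[w_aw_a^\top\mid\mathcal H]\preceq c_a^2\big(v_av_a^\top+|v_a|^2I/d\big).$$
Then
$$\|w_1\otimes w_2\otimes w_3\|_\star^2\le8(c_1c_2c_3)^2d^{-3}\,\mathbb E\prod_a|v_a|^2.$$

(iv) $\|J_a(w)\|_\star^2\le8\|\mathbb Eww^\top\|$.

*Proof.* For (i), use the corresponding inequalities for scalar second moments and mix the dominating triples.

For the first inequality in (ii), use three independent Gaussians. The others follow by summing over a basis and applying Hölder's inequality.

For (iii), put $v_a'=v_a+|v_a|\gamma_a/\sqrt d$ with independent standard Gaussians $\gamma_a$. Kronecker products preserve the order on positive semidefinite matrices, so we may replace each $w_a$ by $c_av_a'$. Now reweight the law by $\prod|v_a'|^2$, whose mean is $8\,\mathbb E\prod|v_a|^2$. The new law is still rotation invariant. Under it, each $\sqrt d\,v_a'/|v_a'|$ has law $\mu$ and is therefore tame.

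For (iv), write $I=\mathbb E\,x'x'^\top$ with an independent $x'\sim\mu$, and apply (i) and (iii). ∎

In particular, $H(g_i)$, $H(x_i)$ and $x_i^{\otimes3}$ are centered and have bounded $\star$-norm.

## 3. A uniform law for third moments

Fix $R,R'\subseteq[n]$, and put
$$T=n^{-1/2}\sum_{i\in R}H(g_i),\qquad T'=n^{-1/2}\sum_{i\in R'}H(h_i),\qquad r=\rho^3|R\cap R'|/n.$$
Define $F(P,Q,Q')=\langle T,(P\otimes Q\otimes Q')T'\rangle$.

**Lemma 4.** Let $1\le K\le\omega^{1/20}$. Whp, for all contractions $P,Q,Q'$ with $\operatorname{rank}P\le K$,
$$|F(P,Q,Q')-r\operatorname{tr}P\operatorname{tr}Q\operatorname{tr}Q'|\le C\sqrt K\,d^2 .$$

*Proof.* Write $P=UV^\top$, where $U,V$ are $d\times K$ contractions with columns $u_a,v_a$. Then
$$F=\sum_a\langle T[u_a],QT'[v_a]Q'^\top\rangle .$$
Let $G$ have rows $g_i$. We intersect throughout with the events in (F1).

*Step 1: heavy samples.* Put $\alpha_i=U^\top g_i$ and $\Lambda^2=4C_1K\log n$. Call $i$ *heavy* if $|\alpha_i|>\Lambda$. The heavy set $E$ satisfies
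$$|E|\Lambda^2\le K\|G_E\|^2\le C_1K(d+2|E|\log n).$$
Hence, for every $U$,
$$2|E|\log n\le d,\qquad\|G_E\|^2\le Cd. \tag{2}$$

For a unit vector $u$, we have $\langle T,u^{\otimes3}\rangle=n^{-1/2}\sum_{i\in R}(\alpha_i^3-3\alpha_i)$ with $\alpha_i=\langle u,g_i\rangle$. By (2) with one column, the heavy terms contribute at most $Cd^{3/2}/\sqrt n$. Bernstein's inequality bounds the rest by $C(\sqrt d+d\log^{3/2}n/\sqrt n)$, whp uniformly over a net of the sphere of constant mesh. Since $T$ is symmetric, polarization gives
$$\sup_{|u|\le1}\|T[u]\|\le Cd/K. \tag{3}$$
The same bounds hold for the second cloud.

*Step 2: conditioning.* The deviation in the lemma is multilinear in $(U,V,Q,Q')$. It therefore suffices to bound it on $1/8$-nets of the four unit balls. These contain at most $e^{6Kd}$ pairs $(U,V)$ and $e^{12d^2}$ quadruples.

Fix $U,V$, and let $\Pi$ project onto the orthogonal complement of their columns. Condition on all $(I-\Pi)g_i$ and $(I-\Pi)h_i$. This fixes $\alpha_i$ and $\alpha_i'=V^\top h_i$, and leaves the law of $z_i=\Pi g_i$ and $z_i'=\Pi h_i$ unchanged. We only need to treat values with $\sum\alpha_i\alpha_i^\top\preceq4nI$, and likewise for $\alpha'$.

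Reset $\alpha_i$ to zero if $i$ is heavy or $i\notin R$, and do the analogous thing for $\alpha_i'$. Define
$$M_a=n^{-1/2}\sum_i\alpha_{ia}(z_iz_i^\top-\Pi),$$
and define $M_a'$ likewise.

The matrix $T[u_a]-\Pi T[u_a]\Pi$ has rank at most $4K$, so by (3) its Frobenius norm is at most $Cd/\sqrt K$. The matrix $\Pi T[u_a]\Pi-M_a$ consists of the heavy terms. By (2), their original coefficients satisfy $\sum_E\alpha_{ia}^2\le Cd$ and $\sum_E|\alpha_{ia}|\le Cd$. Its Frobenius norm is thus at most
$$Cn^{-1/2}\big(\|G_E\|^2\sqrt d+d^{3/2}\big)\le Cd/\sqrt K.$$
Therefore
$$\sum_a\|T[u_a]-M_a\|_F^2\le Cd^2. \tag{4}$$

*Step 3: concentration.* Let $\mathcal G$ be the set of $(z_i)$ such that
$$\sum_i(\alpha_i^\top Bz_i)^2\le36n\|B\|_F^2\quad\text{for all }K\times d\text{ matrices }B.$$
For fixed $B$ with $\|B\|_F=1$, the square root of the left side is $\Lambda$-Lipschitz and has mean at most $2\sqrt n$. A $1/2$-net gives
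$$\mathbb P(\mathcal G^c)\le5^{Kd}e^{-n/2\Lambda^2}\le e^{-7Kd}.$$

On $\mathcal G$, the matrix with columns $\alpha_i\otimes z_i$ has norm at most $6\sqrt n$. The identity
$$zz^\top-\tilde z\tilde z^\top=z(z-\tilde z)^\top+(z-\tilde z)\tilde z^\top$$
then shows that $M=(M_a)_a$ is $12$-Lipschitz on $\mathcal G$ in Frobenius norm. Also $\mathbb E\|M\|_F^2\le8Kd^2$.

Let $\mathcal G_*$ be the event that both clouds lie in their sets $\mathcal G$ and that $\|M\|_F,\|M'\|_F\le C\sqrt Kd$. By (F4), it has probability at least $1-4e^{-7Kd}$. On $\mathcal G_*$, the function
$$\Phi=\sum_a\langle M_a,QM_a'Q'^\top\rangle$$
is $C\sqrt Kd$-Lipschitz. By (F4) again,
$$\mathbb P\big(\mathcal G_*,\ |\Phi-c_\Phi|>C\sqrt Kd^2\big)\le e^{-13d^2}.$$

Since $\Phi$ is a Gaussian polynomial of degree four, hypercontractivity and the Paley–Zygmund inequality give $|\Phi-c_\Phi|\ge\frac12\|\Phi-c_\Phi\|_{L^2}$ with probability at least an absolute constant. This forces $|\mathbb E\Phi-c_\Phi|\le C\sqrt Kd^2$.

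The event $\mathcal G_*$ depends only on $(U,V)$. A union bound and (4) therefore give $|F-\mathbb E\Phi|\le C\sqrt Kd^2$ on the whole net, whp.

*Step 4: the conditional mean.* By Wick's formula, (F1) and (2),
$$\begin{aligned}\mathbb E\Phi&=\frac{\rho^2}n\sum_i\langle\alpha_i,\alpha_i'\rangle\,\big(\operatorname{tr}(\Pi Q)\operatorname{tr}(\Pi Q')+\operatorname{tr}(\Pi Q\Pi Q')\big)\\&=\big(r\operatorname{tr}P+O(K\sqrt{d/n})\big)\big(\operatorname{tr}Q\operatorname{tr}Q'+O(Kd)\big).\end{aligned}$$
This is within $O(d^2)$ of $r\operatorname{tr}P\operatorname{tr}Q\operatorname{tr}Q'$. ∎

## 4. Finding the rotation

Let $k=\lceil C_0\rho^{-12}\rceil$ for a large absolute constant $C_0$, and let $m=2k+1$. By (1),
$$m^{O(m)}=\omega^{o(1)}.$$
Color the labels independently and uniformly with $m+3$ colors, using independent colorings $\chi,\chi'$ on the two sides. For $c\le m+1$, put
$$T_c=n^{-1/2}\sum_{\chi(i)=c}H(g_i),\qquad T'_c=n^{-1/2}\sum_{\chi'(i)=c}H(h_i).$$

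Call estimates $\hat T_1,\dots,\hat T_{m+1}$ *accurate* if there are a $\sigma$-field $\mathcal F$, an event in $\mathcal F$ of probability $1-o(1)$, and an $\mathcal F$-measurable orthogonal change of coordinates of the estimates, such that on this event and conditionally on $\mathcal F$:
$$\text{the pairs }(\hat T_c,T_c)\text{ are independent},\qquad\|T_c\|_\star\le C,\qquad\|\hat T_c-T_c\|_\star\le C\omega^{-1/3}. \tag{5}$$
The second side has its own $\sigma$-field and change of coordinates. In the Procrustes model, the observed Hermite sums are accurate with zero error.

### 4.1 Networks

Take the cycle $0,1,\dots,2k$ with root $0$. Add a perfect matching between $\{1,\dots,k\}$ and $\{k+1,\dots,2k\}$ that joins $k$ to $2k$. This gives $(k-1)!$ connected simple graphs, each with $e=(3m-1)/2$ edges. The root has degree two, and every other vertex has degree three.

Keep one graph from each rooted isomorphism class, and let $K$ be the number kept. Each graph has at most $2^m$ Hamiltonian paths starting at its root, so
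$$(k-1)!\,2^{-m}\le K\le k!.$$

For a kept graph $\Gamma$, define $\Gamma(S_1,\dots,S_m)\in\mathbb R^d$ by placing the tensors at its vertices and contracting along its edges, with a fixed assignment of slots. The root's third slot stays free.

For independent random tensors $W_1,\dots,W_m$,
$$\mathbb E|\Gamma(W_1,\dots,W_m)|^2\le m^{Cm}d^{e+1}\prod_v\|W_v\|_\star^2. \tag{6}$$
To see this, replace the $W_v$ one at a time by independent dominating triples. The squared norm becomes a product of $e+1$ squared factors. One factor is the length of a tame vector, and each of the others is an inner product of two independent tame vectors. Each factor has $L^{2e+2}$ norm at most $(2e+2)\sqrt d$, so Hölder's inequality gives (6).

Let $q=m!/(m+3)^m\ge\exp(-m-3)$, and let $a_\Gamma$ be the number of rooted automorphisms of $\Gamma$. Define
$$u_\Gamma=(q\,a_\Gamma d^{e+1})^{-1/2}\sum_{\sigma\in S_m}\Gamma(T_{\sigma(1)},\dots,T_{\sigma(m)}).$$
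Define $v_\Gamma$ in the same way from the $T_c'$, and $\hat u_\Gamma,\hat v_\Gamma$ from the estimates. Put $\rho_*=q\rho^{3m}$.

**Lemma 5.** Whp, for all kept $\Gamma,\Gamma'$, the quantities $\langle u_\Gamma,u_{\Gamma'}\rangle$ and $\langle v_\Gamma,v_{\Gamma'}\rangle$ are within $d^{-1/4}$ of $\mathbf 1_{\Gamma=\Gamma'}$, and $\langle u_\Gamma,v_{\Gamma'}\rangle$ is within $d^{-1/4}$ of $\rho_*\mathbf 1_{\Gamma=\Gamma'}$.

*Proof.* Let $Z$ be one of these inner products, and let $z$ be its claimed value. We compute $\mathbb EZ^t$ for $t=1,2$.

There are $2t$ networks, whose roots are joined in pairs by $t$ extra edges that we call *bridges*. Expand each tensor as a sum over samples. Each vertex receives a sample label, and the labels within one network are distinct.

Wick's formula for Hermite tensors gives a sum over pairings of the slots. Paired slots must belong to different vertices carrying the same label. A pair has weight $\rho$ if it joins a $g$ to an $h$, and weight $1$ otherwise. The edges and the pairing together form closed loops, each contributing a factor $d$.

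Every label must occur at least twice, so there are at most $tm$ labels. Only a bridge can form a loop by itself, so there are at most $t+te$ loops. The normalization contains $n^{-tm}d^{-t(e+1)}$. There are $m^{O(m)}$ patterns of label coincidences and pairings. Those that do not attain both maxima therefore contribute $O(m^{Cm}/d)$ in total.

In a pattern attaining both maxima, every label occurs exactly twice, each bridge is a loop, and every other loop has two edges. Consider the involution that exchanges vertices with equal labels. It swaps the two ends of each bridge and maps edges to edges. By connectivity, it is a rooted isomorphism between the two networks joined by each bridge. Conversely, because the graphs are simple, each choice of these isomorphisms determines exactly one such pattern.

For two networks on the same side, the color constraints hold with probability $q$. For opposite sides they hold with probability $q^2$, and the weight is $\rho^{3m}$. Different bridges use disjoint labels. Hence
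$$\mathbb EZ^t=z^t+O(m^{Cm}/d).$$
Chebyshev's inequality and a union bound over the $3K^2$ inner products finish the proof. ∎

### 4.2 The rotation algorithm

Let $\hat F(P,Q,Q')=\langle\hat T_{m+1},(P\otimes Q\otimes Q')\hat T'_{m+1}\rangle$.

1. Compute $P_0=\sum_\Gamma\hat u_\Gamma\hat v_\Gamma^\top$.
2. Apply (F3) to $\hat F(P_0,\cdot,\cdot)$, obtaining $Q,Q'$.
3. Output $\hat P=\arg\max_{P\in O(d)}\hat F(P,Q,Q')$, computed by a singular value decomposition.

This takes time $d^{O(m)}$. Steps 1 and 3 are equivariant under changes of coordinates on either side, and the guarantee in step 2 is invariant. So we may analyze the algorithm in the coordinates of (5).

**Proposition 6.** If both families of estimates are accurate, then whp $\|\hat P-I\|_F^2\le\omega^{-1/50}d$.

*Proof.* Replace the $T_c$ by the $\hat T_c$ one at a time. By (5) and (6), conditionally on $\mathcal F$,
$$\mathbb E|\hat u_\Gamma-u_\Gamma|^2\le\omega^{-2/3+o(1)}.$$
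So whp all these errors, on both sides, are at most $\omega^{-1/4}$. Lemma 5 now gives
$$\operatorname{rank}P_0\le K,\qquad\|P_0\|\le2,\qquad\operatorname{tr}P_0\ge K\rho_*/2.$$

Write $T=T_{m+1}$ and $\hat T=\hat T_{m+1}$. Given $\mathcal F$, these are independent of the $\hat u_\Gamma$. Lemma 3(ii) and Markov's inequality give, whp,
$$\sum_\Gamma\|(\hat T-T)[\hat u_\Gamma]\|_F^2\le\omega^{-1/2}d^2,\qquad\sum_\Gamma\|T[\hat u_\Gamma]\|_F^2\le\omega^{1/4}d^2,$$
$$\|\hat T-T\|_F^2\le\omega^{-1/2}d^3,\qquad\|T\|_F^2\le\omega^{1/4}d^3.$$
The same holds on the second side.

Let $F$ be the form of §3 for the two classes of color $m+1$. By Cauchy–Schwarz, uniformly over orthogonal second and third arguments, $|\hat F-F|$ is at most $3\omega^{-1/8}d^2$ when the first argument is $P_0$. It is at most $3\omega^{-1/8}d^3$ when the first argument is orthogonal.

Whp $r\ge\rho^3/(2(m+3)^2)$. Put $\gamma=r\operatorname{tr}P_0$. Then
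$$\gamma^2/K\ge(k-1)!\,C^{-k}\rho^{12(k+1)}\ge(C_0/C')^k.$$
By choosing $C_0$ large, we make this exceed any prescribed absolute constant. By Lemma 4, for all orthogonal $Q_1,Q_2$,
$$\hat F(P_0,Q_1,Q_2)=\gamma\operatorname{tr}Q_1\operatorname{tr}Q_2+O(\sqrt Kd^2).$$
Comparing the output of step 2 with $(I,I)$ yields
$$\operatorname{tr}Q\operatorname{tr}Q'\ge cd^2.$$

Finally, apply Lemma 4 with $K'=\lfloor\omega^{1/20}\rfloor$. Every orthogonal $P$ is a sum of at most $2d/K'$ contractions of rank at most $K'$. Hence, uniformly in $P$,
$$\hat F(P,Q,Q')=r\operatorname{tr}P\operatorname{tr}Q\operatorname{tr}Q'+O(\omega^{-1/40}d^3).$$
Comparing $\hat P$ with $I$ gives $\|\hat P-I\|_F^2=2(d-\operatorname{tr}\hat P)\le\omega^{-1/40+o(1)}d$. ∎

## 5. From one graph to its third moment

**Proposition 7.** In the graph model, one can compute from $A$, in time $n^{2+o(1)}d^2$, accurate estimates $\hat T_c$, vectors $\hat x_i$, and a matrix $\tilde X$. Whp, in the coordinates of (5),
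$$\max_i|\hat x_i-x_i|\le C\,\mathsf{snr}^{-1/3}\sqrt d,\qquad\|\tilde X-X\|^2\le C\,\mathsf{snr}^{-1/3}n. \tag{7}$$

To define the Gaussian tensors $T_c$ in this model, we use a coupling. Write $h_i=\rho g_i+\sqrt{1-\rho^2}g_i'$, and let $(e_1,e_2)$ be the Gram–Schmidt orthonormalization of $(g_i,g_i')$. Set
$$x_i=\sqrt d\,e_1,\qquad y_i=\sqrt d\big(\rho e_1+\sqrt{1-\rho^2}e_2\big).$$
This coupling is invariant under $O(d)$, and $|x_i-g_i|$ and $|y_i-h_i|$ have bounded sixth moments. By telescoping and Lemma 3,
$$\|H(x_i)-H(g_i)\|_\star+\|H(y_i)-H(h_i)\|_\star\le C/\sqrt d. \tag{8}$$

Put $a_{ij}=(A_{ij}-p)/\lambda$ and $\nu=p/\lambda^2=n/\mathsf{snr}$. Since $\lambda\le p$ and $d\lambda^2\le p$,
$$d\le\nu\le n,\qquad|a_{ij}|\le\nu,\qquad\mathbb E[a_{ij}^2\mid x_i]\le\nu.$$
Let $\mathcal S$ be the operator on $L^2(\mu)$ with kernel $\mathbb E[a_{ij}\mid x_i,x_j]$. It is the projection onto linear functions plus an operator $\mathcal R$ that kills affine functions and satisfies $\|\mathcal R\|\le\theta$. The kernel of $\mathcal S^\ell$ is
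$$k_\ell(x,x')=\langle x,x'\rangle+r_\ell(x,x'),$$
where $r_\ell$ is the kernel of $\mathcal R^\ell$. For every $x$,
$$\|k_\ell(x,\cdot)\|_2^2\le\nu,\qquad|k_\ell|\le\nu,\qquad\|r_\ell(x,\cdot)\|_2^2\le\theta^{2\ell-2}\nu. \tag{9}$$

A *test vertex* $\xi$ at $x$ is an additional vertex at position $x$ with freshly drawn edges.

### 5.1 A spectral start

Let $V_0,V_0'$ be the classes of colors $m+2$ and $m+3$, and let $N_0=|V_0|$. Whp every color class has at least $n/\log n$ vertices.

Let the columns of $\Theta$ be the top $d$ right singular vectors of $(a_{ij})_{i\in V_0',j\in V_0}$. For $j\in V_0$, let $f_0(j)$ be $\sqrt{N_0}$ times row $j$ of $\Theta$. For $i\notin V_0$, put
$$f_1(i)=\frac1{N_0}\sum_{j\in V_0}a_{ij}f_0(j).$$
Let $\tilde X$ have rows $f_0$ on $V_0$ and $f_1$ elsewhere. Let $\mathcal F$ be generated by the colors, the positions in $V_0\cup V_0'$, the edges between these two sets, and $\Theta$.

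**Lemma 8.** Put $\eta=\mathsf{snr}^{-1/3}$. Whp, after an $\mathcal F$-measurable orthogonal change of coordinates:

- the matrix $D=N_0^{-1}\sum_{j\in V_0}f_0(j)x_j^\top$ satisfies $\|D-I\|\le C\eta$;
- for a test vertex at $x\sim\mu$, $\ \mathbb E[(f_1(\xi)-x)(f_1(\xi)-x)^\top\mid\mathcal F]\preceq C\eta I$;
- $\|\tilde X-X\|^2\le C\eta n$.

*Proof.* Let $\Psi:\mathbb R^{V_0}\to L^2(\mu)$ have columns $k_1(\cdot,x_j)/\sqrt{N_0}$. By (F2), whp $\|\Psi\Psi^*-\mathcal S^2\|\le\eta$.

Put $\bar X=X_{V_0}/\sqrt{N_0}$. The map $\Psi^*$ sends the function $\langle u,\cdot\rangle$ to $\bar Xu$. So $\Sigma=\Psi^*\Psi$ satisfies
$$\|\bar X^\top\bar X-I\|\le\eta,\qquad\|\Sigma\bar X-\bar X\|\le2\eta.$$
Moreover, $\Sigma$ has $d$ eigenvalues within $\eta$ of $1$, and all its others are at most $\theta^2+\eta$.

Given the positions in $V_0$, the vectors $z_i=\big((a_{ij})_{j\in V_0}/\sqrt{N_0},\,x_i\big)$, for $i\notin V_0$, are i.i.d. Their second moment is
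$$\begin{pmatrix}\Sigma+\Delta&\bar X\\\bar X^\top&I\end{pmatrix},$$
where $\Delta$ is diagonal and $\|\Delta\|\le\nu/N_0$. The degrees into $V_0$ are binomial with mean $N_0p\ge\log n$, so $\mathbb E\max|z_i|^2\le C\nu$. By (F2), whp the empirical second moments over $V_0'$ and over $[n]\setminus V_0$ are both within $\eta$ of this matrix.

The first of these bounds and the spectral gap give $\|(I-\Theta\Theta^\top)\bar X\|\le C\eta$. After an orthogonal change of coordinates, $\|\Theta-\bar X\|\le C\eta$. All three claims now follow from $D=\Theta^\top\bar X$ and $f_1(i)-x_i=(\Theta^\top,-I)z_i$. ∎

Because the gap is constant, $O(\log n)$ steps of subspace iteration compute the column space of $\Theta$ accurately enough.

### 5.2 Chains

Condition on $\mathcal F$, on the event where the first two claims of Lemma 8 hold. Let $L=\lceil40\log n/\log(1/\theta)\rceil$.

A *chain* is a sequence of disjoint sets $V_1,\dots,V_L$ of a common size $N\ge n/\log^3n$. They lie outside $V_0\cup V_0'$ and are chosen using only the colors. Define
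$$f_{t+1}(i)=\frac1N\sum_{j\in V_t}a_{ij}f_t(j),\qquad f=f_{L+1}.$$
Let $\bar f_t(x)$ be the average of $f_t(\xi)$ over the edges of a test vertex at $x$, and write $\bar f=\bar f_{L+1}$.

The linear part of $\bar f_1$ is $Dx$. For the analysis, multiply all the $f_t$ by $D^{-1}$, so that this linear part becomes $x$. We undo this in §5.4.

Given the earlier layers, the pairs $(x_j,f_s(j))$, $j\in V_s$, are i.i.d. Let $\mathrm{av}_s[\cdot]$ denote the average over $j\in V_s$ minus its conditional expectation given the earlier layers. Revealing the layers in order gives, for $t\ge2$, the martingale expansion
$$f_t(\xi)=x+\mathcal R^{t-1}\bar f_1(x)+\sum_{s=1}^{t-1}\mathrm{av}_s\big[w_{t-s}(j)f_s(j)\big]. \tag{10}$$
Here $w_1(j)=a_{\xi j}$, and $w_\ell(j)=k_\ell(x,x_j)$ for $\ell\ge2$. In particular,
$$\bar f(x)=Mx+\psi_0(x)+\sum_{t=1}^L\psi_t(x), \tag{11}$$
where
$$M=I+\sum_t\mathrm{av}_t[f_t(j)x_j^\top],\qquad\psi_0=\mathcal R^L\bar f_1,\qquad\psi_t(x)=\mathrm{av}_t[r_{L+1-t}(x,x_j)f_t(j)].$$

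**Lemma 9.** Put $\delta^2=C\log^5n/\mathsf{snr}$, with $C$ large, and $b_t=\delta^2+n^3\theta^t$. For every $x$ on the sphere, every unit $u$ and every $1\le t\le L+1$,
$$\mathbb E\langle u,f_t(\xi)-x\rangle^2\le b_t,\qquad\mathbb E\langle u,Mx-x\rangle^2\le\delta^2.$$

*Proof.* Let $\sigma_t$ be the $\mu$-average over $x$ of the first expectation, and let $\sigma_t^*$ be its supremum over $x$.

Lemma 8 gives $\sigma_1\le1/2$. Orthogonality in (10) gives
$$\sigma_t\le\frac12+\frac\nu N\sum_{s<t}(2+2\sigma_s).$$
Since $L\nu/N=o(1)$, induction gives $\sigma_t\le1$.

For the supremum, write $e_s=\langle u,f_s(j)-x_j\rangle$ and $w=w_{t-s}(j)$. Then
$$w^2\langle u,f_s(j)\rangle^2\le2w^2\langle u,x_j\rangle^2+4\langle x,x_j\rangle^2e_s^2+4(w-\langle x,x_j\rangle)^2e_s^2.$$
Outside an event of probability $n^{-20}$ determined by $x_j$, we have $\langle u,x_j\rangle^2\le C\log n$ and $\langle x,x_j\rangle^2\le Cd\log n$. So the first two terms together have mean at most $C\nu\log n+n^{-10}\sigma_s^*$.

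Given $x_j$, the variables $w$ and $e_s$ are independent. The last term therefore has mean at most $4\nu\theta^{2(t-s-1)}\sigma_s^*$. Bounding the deterministic term in (10) by (9), we obtain
$$\sigma_t^*\le\nu\theta^{2t-4}+\frac1N\sum_{s<t}\Big(C\nu\log n+n^{-10}\sigma_s^*+4\nu\theta^{2(t-s-1)}\sigma_s^*\Big).$$
Cauchy–Schwarz gives $\sigma_1^*\le Cn^2$. Since $\nu/N=o(1)$ and $\sum_{s<t}\theta^{2(t-s-1)+s}\le C\theta^t$, induction gives $\sigma_t^*\le b_t$.

The same calculation with $w=\langle x,x_j\rangle$ gives the bound for $M$. ∎

We record two consequences:
$$b_{L+1}\le2\delta^2,\qquad\sum_{t=1}^L\theta^{L-t}\sqrt{b_t}\le C\delta. \tag{12}$$

### 5.3 The cubic expansion

The embedding error can contribute to the third moment at the same order as the signal. The next lemma identifies this contribution as another third moment. Put $\vartheta=\lambda_2/\lambda$.

**Lemma 10.** Take three disjoint chains $(V_t^a)_t$, $a=1,2,3$, with outputs $f^a$. Take one more disjoint set $V_*$ outside $V_0\cup V_0'$. Suppose all these sets have size $N$. Then
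$$\sum_{i\in V_*}f^1(i)\otimes f^2(i)\otimes f^3(i)=\sum_{i\in V_*}x_i^{\otimes3}+\sum_{a=1}^3\sum_{t=1}^L\vartheta^{L+1-t}\sum_{j\in V_t^a}\big(x_j^{\otimes3}-J_a(x_j)\big)+W,$$
where $\|W\|_\star\le C\delta\sqrt N$.

*Proof.* Given $x_i$, the three outputs at $i$ are independent. Telescoping, Lemma 9 and Lemma 3(iii) give
$$\|f^1(i)\otimes f^2(i)\otimes f^3(i)-x_i^{\otimes3}\|_\star\le C\delta.$$
Given the chains, these differences are i.i.d. over $i\in V_*$, with mean
$$\mathcal B=\int\bar f^1\otimes\bar f^2\otimes\bar f^3\,d\mu.$$
Their centered sum has $\star$-norm at most $C\delta\sqrt N$. It remains to identify $\mathcal B$ up to $\star$-error $C\delta/\sqrt N$.

Expand $\mathcal B$ using (11), with superscripts denoting chains. By (9), $\sup|\psi_0|\le n^{-30}$, so the terms containing $\psi_0$ are negligible by Lemma 3(ii). The term with three linear factors vanishes by parity.

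For the other terms, we use the following variance bound. For any linear functional $\mathcal L$ and any $j\in V_t$,
$$\mathbb E\,\mathcal L(\mathrm{av}_t[Z_j])^2\le N^{-1}\,\mathbb E\,\mathcal L(Z_j)^2.$$
We apply it to one chain at a time, conditionally on the others. Thus, when bounding a $\star$-norm, each centered average may be replaced by $N^{-1/2}$ times a single summand.

*One nonlinear factor.* The entries of $xx^\top-I$ are spherical harmonics of degree two. Hence
$$\int\psi_t^1(x)\otimes M^2x\otimes M^3x\,d\mu=\vartheta^{L+1-t}\,\mathrm{av}_t\big[f_t^1(j)\otimes M^2(x_jx_j^\top-I)(M^3)^\top\big].$$
Replace the summand by $x_j^{\otimes3}-J_1(x_j)$. The replacement has mean zero and gives the term stated in the lemma.

To bound the difference, write $I=\mathbb E\,x'x'^\top$ with an independent $x'\sim\mu$ and telescope. Lemmas 3 and 9 bound the $\star$-norm of the difference of the summands by $C\sqrt{b_t}$. By (12), the total error is at most $C\delta/\sqrt N$. The other two slots are treated identically.

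*Two nonlinear factors.* Put $\ell=L+1-t$ and $\ell'=L+1-t'$. The term containing $\psi_t^1$ and $\psi_{t'}^2$ has $\star$-norm at most
$$N^{-1}\big\|f_t^1(j)\otimes f_{t'}^2(j')\otimes M^3v\big\|_\star,\qquad v=\int r_\ell(x,x_j)\,r_{\ell'}(x,x_{j'})\,x\,d\mu(x).$$
Integrating over $x_{j'}$ with $\|\mathcal R^{\ell'}\|\le\theta^{\ell'}$, and then using (9), gives
$$\mathbb E|v|^2\le\theta^{2(\ell+\ell'-1)}d\nu.$$
The triple $(x_j,x_{j'},v)$ has a rotation-invariant law. Put $c_t=\theta^{L-t}\sqrt{1+b_t}$. Lemmas 3(iii) and 9 then bound the term by $Cc_tc_{t'}\sqrt\nu/N$.

*Three nonlinear factors.* Now the integral is the scalar
$$v=\int r_\ell(x,x_j)\,r_{\ell'}(x,x_{j'})\,r_{\ell''}(x,x_{j''})\,d\mu(x).$$
In the same way, $\mathbb Ev^2\le\theta^{2(\ell+\ell'+\ell''-2)}\nu^2$. Lemma 3(iii), applied with the triple $(x_j,x_{j'},vx_{j''})$, bounds the term by $Cc_tc_{t'}c_{t''}\nu/N^{3/2}$.

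Finally, $\sum_tc_t\le C$ and $\nu/N\le\delta^2$. So the last two groups contribute at most $C\delta/\sqrt N$. ∎

### 5.4 Proof of Proposition 7

Split the class of color $c\le m+1$ into $3L+1$ equal parts, discarding at most $3L$ vertices. Whp each part has size $N\ge n/\log^3n$. Arrange the parts cyclically. Let each part in turn be $V_*$, with the next $3L$ parts forming three chains. Every part then plays every role exactly once.

Put $\beta=\sum_{\ell=1}^L\vartheta^\ell$. By (K), $1/4\le1+3\beta\le C$. Define
$$\hat T_c=\frac1{(1+3\beta)\sqrt n}\sum_i\Big(f^1(i)\otimes f^2(i)\otimes f^3(i)-(1+2\beta)J(f^1(i))\Big).$$
The sum runs over the retained vertices of color $c$, each evaluated in the turn when it belongs to $V_*$.

Summing Lemma 10 over the turns shows that the cubic sum equals
$$\sum_i\big((1+3\beta)x_i^{\otimes3}-\beta J(x_i)\big)$$
up to $\star$-error $CL\delta\sqrt N\le C\,\mathsf{snr}^{-1/3}\sqrt n$.

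Within one turn, the vectors $f^1(i)-x_i$ are independent and centered given the chain, because $\int\bar f^1d\mu=0$. By Lemmas 3 and 9, replacing $J(f^1(i))$ by $J(x_i)$ costs an error of the same order. So does undoing the multiplication by $D^{-1}$, by Lemmas 3(i) and 8. Restoring the discarded vertices costs $O(\sqrt L)$. Hence
$$\Big\|\hat T_c-n^{-1/2}\sum_{\chi(i)=c}H(x_i)\Big\|_\star\le C\,\mathsf{snr}^{-1/3}.$$
Together with (8), this gives the norm bounds in (5). Given $\mathcal F$, different colors use disjoint vertices and disjoint edges, so the pairs $(\hat T_c,T_c)$ are independent.

To construct $\hat x_i$, take $\lceil10\log n\rceil$ disjoint chains. Given $\mathcal F$ and $x_i$, the chains not containing $i$ produce independent outputs at $i$. By Lemma 9, each output is within $C\delta\sqrt d$ of $Dx_i$ with probability at least $0.99$.

By Hoeffding's inequality and a union bound, whp at least two thirds of the outputs are this close, for every $i$. Let $\hat x_i$ be the output with the smallest median distance to the others. Then $|\hat x_i-Dx_i|\le3C\delta\sqrt d$. With Lemma 8, this proves (7).

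The spectral step and all chains cost $n^2d\,\mathrm{polylog}(n)$ operations. The tensors cost $O(nd^3)$. ∎

## 6. Proof of Theorem 1

Compute $\hat P$ as in §4. In the graph model, first apply Proposition 7 to each graph. Part (c) is Proposition 6.

Below, $c>0$ is a small constant. Note that $\omega^{-c}=o(\rho)$ by (1).

**(a)** In the Procrustes model, use $x_i=\hat x_i=\sqrt d\,g_i/|g_i|$ in this part, and similarly for $y_i$.

Assign each $j$ to the label $i$ that maximizes $\langle\hat x_i,\hat P\hat y_j\rangle$. By (F1) and Proposition 6,
$$\sum_j|(\hat P-I)y_j|^2\le4\omega^{-1/50}nd.$$
Together with (7), this shows that for all but $\omega^{-c}n$ labels $j$,
$$\max_i\big|\langle\hat x_i,\hat P\hat y_j\rangle-\langle x_i,y_j\rangle\big|=o(\rho d).$$

In the graph model, $\langle x_j,y_j\rangle=\rho d$. In the Procrustes model, Chebyshev's inequality gives $\langle x_j,y_j\rangle\ge\rho d-d^{3/4}$ except with probability $O(d^{-1/2})$.

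For $i\ne j$, use the spherical cap bound
$$\mathbb P(\langle x_i,y_j\rangle\ge td)\le(1-t^2)^{(d-1)/2},\qquad 0\le t\le1. \tag{13}$$
For a small constant $\gamma=\gamma(\varepsilon,\bar\rho)>0$, it gives
$$\mathbb P\big(\langle x_i,y_j\rangle\ge(1-\gamma)\rho d\big)\le e^{-(1-\varepsilon/4)\mathcal I}. \tag{14}$$
Under the hypothesis of (a), this is at most $n^{-1-\varepsilon/2}$. By Markov's inequality, whp all but $\omega^{-c}n$ labels are assigned correctly. Resolving collisions arbitrarily gives a permutation $\pi_1$ with $O(\omega^{-c}n)$ errors.

**(b)** In the Procrustes model, now use $x_i=\hat x_i=\tilde x_i=g_i$, and similarly for $y_i$. In the graph model, $\tilde x_i$ and $\tilde y_i$ are the rows of $\tilde X$ and $\tilde Y$. Re-estimate the rotation by
$$\tilde P=\frac1{\rho n}\sum_i\tilde x_i\tilde y_{\pi_1(i)}^\top.$$
Let $E$ be the set of errors of $\pi_1$. The mismatches change $\sum_i x_iy_i^\top$ by at most $2\|X_E\|\|Y_E\|$ in operator norm. So (F1) and (7) give $\|\tilde P-I\|\le\omega^{-c}$.

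The hypothesis implies $d\ge c\log n$, so whp all vectors have length $O(\sqrt d)$. Therefore, simultaneously for all pairs,
$$\langle\hat x_i,\tilde P\hat y_j\rangle=\langle x_i,y_j\rangle+o(\rho d).$$

Round these scores to integers and output a maximum-weight assignment. This takes time $n^{2+o(1)}$ by the minimum-cost flow algorithm of [CKLPPS]. The output is correct provided that every permutation $\sigma$ moving $\ell\ge1$ labels satisfies
$$\Delta_\sigma:=\sum_i\langle x_i,y_{\sigma(i)}-y_i\rangle\le-\gamma\rho d\,\ell. \tag{15}$$

In the graph model, the right side of (14) is at most $n^{-2-\varepsilon/4}$. A union bound over pairs gives (15).

In the Procrustes model, the Bhattacharyya bound in [DCK, proof of Theorem 1] states that
$$\mathbb E\exp\Big(\frac{\rho\Delta_\sigma}{2(1-\rho^2)}\Big)\le e^{-\ell\mathcal I/2}.$$
Since $\rho^2d\le2\mathcal I$, for small $\gamma$ inequality (15) fails with probability at most $n^{-(1+\varepsilon/8)\ell}$. At most $n^\ell$ permutations move $\ell$ labels, so a union bound finishes the proof. ∎

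## 7. Proof of Theorem 2

Let $t=\langle x_1,x_2\rangle/d$. Its density is $w_d(t)=c_d(1-t^2)^{(d-3)/2}$, where $c_d\asymp\sqrt d$.

**(a)** We check the assumptions of Theorem 1. Both conclusions assume $\mathcal I\ge\log n$, so $d\ge c\log n$.

The formula for cap eigenvalues [HJLL, §5.6] and Laplace's integral for Gegenbauer polynomials give
$$\lambda_\ell/\lambda=\mathbb E\big(\tau+\mathrm i\sqrt{1-\tau^2}\,\zeta\big)^{\ell-1},$$
where $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^{d+1}$. The base has modulus at most one. Hence $\lambda_2/\lambda=\tau$, and $|\lambda_\ell|/\lambda\le(\tau^2+1/d)^{1/2}$ for all $\ell\ge2$.

If $p\le1/2$, then $\tau\ge0$. Since $p\ge1/n$, (13) keeps $\tau$ bounded away from $1$. Moreover,
$$\lambda=\mathbb E[t\,\mathbf 1_{t\ge\tau}]\ge p\,\mathbb E|t|\ge cp/\sqrt d.$$
If $p>1/2$ is bounded away from $1$, then $|\tau|=O(d^{-1/2})$, and $\lambda\ge c/\sqrt d$ by symmetry.

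In both cases (K) holds, and $\mathsf{snr}\ge cnp/d\ge\log^{20}n$.

**(b)** Write $\mathsf I$ for mutual information and $\mathsf H$ for entropy. Revealing the permuted vectors $y_i$ can only help. Comparing their joint law with $A$, given $\pi$, to the product of its marginals gives
$$\mathsf I(\pi;A,B)\le\mathsf I(A;Y),\qquad Y=(y_i)_{i\le n}.$$

The hypothesis gives $d=O(\log n)$. By (13), $1-\tau^2\ge p^{2/(d-1)}=n^{-o(1)}$. Put
$$\Delta=\frac{1-\tau}{d},\qquad\eta=\frac{\Delta}{np\log n}.$$
Then $\eta=n^{-o(1)}$.

Independently move each $x_i$ along the great circle through $x_i$ and $y_i$ to the nearby point $x_i'$ for which $\langle x_i',y_i\rangle/d$ is uniform on $[\rho-\eta,\rho]$. The pair $(x_i',y_i)$ is rotation invariant, so $\mathsf I(x_i';y_i)$ is the relative entropy of this uniform law with respect to $w_d$. For large $d$, we have $w_d\ge(1-\rho^2)^{d/2}$ on that interval. Therefore
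$$\mathsf I(x_i';y_i)\le\mathcal I+\log(1/\eta)=\mathcal I+o(\log n).$$

Let $A'$ be the threshold graph of the $x_i'$. Each normalized inner product has changed by at most $C\eta$. The density $w_d$ varies by only a constant factor on $[\tau-\Delta,\tau+\Delta]$, so it is at most $Cp/\Delta$ there. Hence
$$\mathbb P(A_{12}\ne A_{12}')\le\frac{Cp\eta}{\Delta}=\frac{C}{n\log n}.$$
Summing binary entropies over pairs gives $\mathsf H(A\mid A')=O(n)$. It follows that
$$\mathsf I(A;Y)\le\mathsf I(A';Y)+\mathsf H(A\mid A')\le(1-\varepsilon+o(1))\,n\log n.$$

A Hamming ball of radius $o(n)$ contains $e^{o(n\log n)}$ permutations. By Fano's inequality, almost exact recovery requires $\mathsf I(\pi;A,B)\ge(1-o(1))\,n\log n$. This contradicts the previous bound. ∎
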